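\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\E{\mathsf E}
\def\Em{\overline{\mathsf E}^{\times}}
\def\Cf{\mathcal C}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On optimal paucity for collinear tuples in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Let $A$ be a finite subset of $\R$ or $\F_p$ such that the additive energy of $A$ and the multiplicative energies of all its shifts are at most $|A|^3/K$. We prove asymptotic formulae for the number of collinear $k$--tuples in $A\times A$, $k\ge4$. For $k\ge 8$ the error term is $O_k(|A|^{k+1}/K)$, with an extra logarithm if $k=8$, and this is best possible in the whole range of $K$. For real quadruples we improve Shkredov's saving $K^{1/5}$ to $K^{1/3}$, and for quintuples over $\F_p$ we improve his saving $K^{1/6}$ to $K^{1/2}$.
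}

\section{Introduction}

Let $\F$ be $\R$ or a prime field $\F_p$, and let $A,B\subseteq\F$ be finite sets with at least two elements each. Denote by $\Cf_k(A,B)$ the number of ordered collinear $k$--tuples of points of $A\times B$, with repetitions allowed, and put $\Cf_k(A)=\Cf_k(A,A)$. For real sets and $k\ge4$ the Szemer\'edi--Trotter theorem \cite{ST} gives $\Cf_k(A)\ll_k|A|^{k+1}$. Over $\F_p$ it was shown in \cite{MPRRS} that $\Cf_4(A)=|A|^8/p^2+O(|A|^5\log|A|)$. The axis--parallel lines alone carry about $2|A|^{k+1}$ tuples, and a paucity result says that all other lines contribute much less, apart from the statistical term in $\F_p$.

This fails for arithmetic and geometric progressions, so we need a measure of structure. Let $\E^+(A)$ and $\E^\times(A)$ count the solutions in $A$ of $a_1+a_2=a_3+a_4$ and of $a_1a_2=a_3a_4\ne0$, respectively. Put
\[
\Em(A)=\max_{s\in\F}\E^\times(A-s),\qquad \E(A)=\max\{\E^+(A),\Em(A)\}.
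\]
Throughout the paper $n=(|A||B|)^{1/2}$ and
\[
K_+=\frac{n^3}{(\E^+(A)\E^+(B))^{1/2}},\quad
K_\times=\frac{n^3}{(\Em(A)\Em(B))^{1/2}},\quad
K=\frac{n^3}{(\E(A)\E(B))^{1/2}} .
\]
When only one set is mentioned, we take $B=A$.

Paucity in this setting was discovered by Shkredov \cite[Theorem 1]{Sh}. Up to logarithms, his theorem gives
\begin{equation}\label{f:old}
\Cf_4(A)-2n^5\ll n^5\big(K_+^{-1/5}+K_\times^{-1/2}\big),\qquad A\subset\R .
\end{equation}
For $A\subseteq\F_p$ it bounds $\Cf_5(A)-n^{10}/p^3-2n^6$ by $n^6(K_+^{-1/6}+K_\times^{-1/2})$ plus some terms depending on $p$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $k\ge4$ be an integer and $\theta_k=\min\{(k-2)/6,\,1\}$. If $A,B\subset\R$, then
\begin{equation}\label{f:main_R}
\Cf_k(A,B)=|A||B|^k+|B||A|^k+O_k\big(n^{k+1}K^{-\theta_k}\log^{3/2}n\big),
\end{equation}
and also
\begin{equation}\label{f:main_sep}
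\Cf_4(A,B)=|A||B|^4+|B||A|^4+O\big(n^5K_+^{-1/5}+n^5K_\times^{-1}\log n\big).
\end{equation}
If $A\subseteq\F_p$ is a set of any size and $k\ge5$, then
\begin{equation}\label{f:main_p}
\Cf_k(A)=\frac{n^{2k}}{p^{k-2}}+2n^{k+1}+O_k\big(n^{k+1}K^{-\theta_k}\log^{3/2}n\big).
\end{equation}
Formula \eqref{f:main_p} holds for $k=4$ with $1/4$ in place of $\theta_4$. The factor $\log^{3/2}n$ in \eqref{f:main_R}, \eqref{f:main_p} can be replaced by $\log n$ for $k=8$ and omitted for $k\ge9$.
\end{theorem}

\begin{corollary}
Let $0<c\le1$ and $\E^+(A),\Em(A)\le|A|^{3-c}$. Up to logarithms, the error term is $O(|A|^{5-c/3})$ for real quadruples, $O(|A|^{6-c/2})$ for quintuples in either field, and $O_k(|A|^{k+1-c})$ for every $k\ge8$ in either field.
\end{corollary}

The examples in Section \ref{sec:proof} show that the error term can be $\gg_k n^{k+1}/K$ for every $k$ and every order of magnitude of $K$. Thus the exponent is optimal for all $k\ge8$. The term $n^5K_\times^{-1}$ in \eqref{f:main_sep} is attained as well. We expect the exponent $1$ to be correct for $4\le k\le7$ too, but we do not prove this, and we obtain no paucity for triples.

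Theorem \ref{t:main} comes from new bounds for rich lines. Put $\tau_0=\max\{2,4n^2/|\F|\}$, where $|\R|=\infty$. Let $N(T)$ be the number of lines, neither horizontal nor vertical, which contain at least $n/T$ points of $A\times B$.

\begin{theorem}\label{t:rich}
Let $1\le T\le n/\tau_0$. Then
\begin{align}
N(T)&\ll nT^8K_+^{-1}+nT^4K_\times^{-1} &&\text{for } A,B\subseteq\F, \label{f:rich8}\\
N(T)&\ll nT^4K^{-1/3}\log^{1/3}n &&\text{for } A,B\subset\R, \label{f:rich4}\\
N(T)&\ll nT^5K^{-1/2}\log^{1/2}n &&\text{for } A=B\subseteq\F_p. \label{f:rich5}
\end{align}
\end{theorem}

The study of rich lines through the affine group goes back to Elekes \cite{El}, and it was connected with the energies of $A$ by Rudnev and Shkredov \cite{RS}. The strongest earlier estimate known to us is due to Petridis, Roche--Newton, Rudnev and Warren \cite[Theorem 2.3]{PRRW}. For $A=B\subset\R$ and $T\ll n^{1/2}$ it reads
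\begin{equation}\label{f:PRRW}
N(T)\ll nT^{14/3}K_+^{-1/3}+nT^4K_\times^{-1/2}.
\end{equation}
Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} have recently proved the Szemer\'edi--Trotter theorem in $\F_p$, and we use their result. It is therefore fair to compare with the real bound \eqref{f:PRRW} in both fields. The powers of $K$ saved in the count of $k$--tuples are as follows.
\[
\begin{array}{l|ccccc}
 & k=4&k=5&k=6&k=7&k\ge8\\ \hline
\text{from \eqref{f:PRRW} and Szemer\'edi--Trotter} &1/5&1/3&1/3&1/3&1/3\\
\text{Theorem \ref{t:main}, }\F_p &1/4&1/2&2/3&5/6&1\\
\text{Theorem \ref{t:main}, }\R &1/3&1/2&2/3&5/6&1
\end{array}
\]

The proofs of \eqref{f:old} and \eqref{f:PRRW} look for a large parallel or concurrent family among the given rich lines. We produce new rich lines by conjugation instead. All conjugates of an affine map are parallel, so their richness is controlled directly by the additive energy. Conjugation, and its link with the directions determined by a planar set, is familiar from the theory of growth in the affine group, see \cite{He}, \cite{Mu}, \cite{RS}. Here it is applied to weighted counts, with no assumption of small doubling. For \eqref{f:rich4} we also use pairs of neighbouring points on a line, as in \cite{Sz}, \cite{So}.

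\section{Definitions and preliminaries}

The constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise, and $X\asymp Y$ means $X\ll Y\ll X$. Logarithms are binary, and $x_+=\max\{x,0\}$. We may assume that $p$ is odd. Since $\E(A)\le|A|^3$ and $\E^+(A)\ge\max\{|A|^2,|A|^4/|\F|\}$, we have
\begin{equation}\label{f:K}
1\le K\le K_+\le\min\{n,|\F|/n\},\qquad K\le K_\times .
\end{equation}

The only incidence theorem we need is the following, see \cite{ST} and \cite[Theorem 1]{Le}.

\begin{theorem}\label{t:ST}
The number of incidences between $m$ points and $l$ lines in $\F^2$ is at most $3(ml)^{2/3}+m+l+2ml/|\F|$.
\end{theorem}

Consequently, for $t\ge\max\{2,4m/|\F|\}$ the number of lines containing at least $t$ of the $m$ points is
\begin{equation}\label{f:ST}
O(m^2t^{-3}+mt^{-1}).
\end{equation}
For $2\le t\le8$ this bound is trivial. Hence, if $m\le|\F|$, it holds for all $t\ge2$. Applying it to $A\times B$, we get
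\begin{equation}\label{f:rich3}
N(T)\ll nT^3,\qquad 1\le T\le n/\tau_0 .
\end{equation}

Let $G$ be the group of maps $g(x)=ax+b$, $a\ne0$, with identity $e$. We identify $g$ with its graph and put
\[
i(g)=|\{x\in A: gx\in B\}|,\qquad \varphi_A(g)=|A\cap gA|/|A| .
\]
Note that $i(g)\le n$. A non--constant collinear tuple lies on exactly one line, so
\begin{equation}\label{f:Ck}
\Cf_k(A,B)=|A||B|^k+|B||A|^k-n^2+\sum_{g\in G}\big(i(g)^k-i(g)\big).
\end{equation}

For $z\in\F$ let $H_z$ be the stabilizer of $z$, and let $H_\infty$ be the group of translations. A {\it pencil of direction $z$} is a left coset of $H_z$. It consists of all maps with a given slope if $z=\infty$, and of all maps with a given value at $z$ otherwise. In the plane of parameters $(a,b)$ pencils are lines, and pencils of the same direction are parallel lines. Two distinct maps $g_1,g_2$ lie in exactly one pencil, and its direction $z$ satisfies $g_2^{-1}g_1\in H_z$.

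\begin{lemma}\label{l:pencil}
Let $\ell$ be a pencil. If its direction is $\infty$, then $\sum_{g\in\ell}i(g)^2\le n^3/K_+$. Otherwise $\sum_{g\in\ell}(i(g)-1)_+^2\le n^3/K_\times$.
\end{lemma}
\begin{proof}
If $\ell$ consists of the maps of slope $a$, the first sum counts the solutions of $y-y'=a(x-x')$ with $x,x'\in A$ and $y,y'\in B$. By the Cauchy--Schwarz inequality it is at most $(\E^+(A)\E^+(B))^{1/2}$. If $\ell=\{g:gz=w\}$, discard the point $(z,w)$ from each line. The second sum is then at most the number of solutions of $(y-w)/(y'-w)=(x-z)/(x'-z)$ with all four differences non--zero. This is at most $(\E^\times(A-z)\E^\times(B-w))^{1/2}$.
\end{proof}

Let $r\in H_z\setminus\{e\}$. The centralizer of $r$ is $H_z$. Hence for a pencil $\ell=hH_z$ the element $r^\ell:=hrh^{-1}$ is well defined, and different pencils give different elements. All of them have the same slope as $r$, so Lemma \ref{l:pencil} with $B=A$ yields
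\begin{equation}\label{f:conj}
\sum_{\ell\text{ of direction }z}\varphi_A(r^\ell)^2\le\E^+(A)/|A|^2 .
\end{equation}

Given a set $S\subset G$ of size $m\ge1$, write $m_\ell=|S\cap\ell|$. Call a pencil {\it heavy} if $m_\ell>4\sqrt m$, and {\it light} if $2\le m_\ell\le4\sqrt m$. Let $P(z)$ be the sum of $m_\ell^2$ over the light pencils of direction $z$. Clearly,
\begin{equation}\label{f:P}
P(z)\le4m^{3/2},\qquad \sum_zP(z)\le2m^2 .
\end{equation}

\begin{lemma}\label{l:heavy}
Let $m\le|\F|$. Then there are fewer than $\sqrt m$ heavy pencils, and
\[
\sum_{\ell\ \mathrm{heavy}}m_\ell\le2m,\qquad
\sum_{\ell\ \mathrm{light}}m_\ell^3\ll m^2\log(2m),\qquad
\sum_zP(z)^{3/2}\ll m^{5/2}.
\]
\end{lemma}
\begin{proof}
The sum of $m_\ell$ over any $j$ pencils is at most $m+j^2/2$. For $j=\lfloor\sqrt m\rfloor\ge\sqrt m/2$ heavy pencils this would give $2m<3m/2$. This proves both claims on heavy pencils.

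Let $t\le4\sqrt m$ run over $2,4,8,\dots$. By \eqref{f:ST} there are $O(m^2/t^3)$ light pencils with $t\le m_\ell<2t$, which gives the second inequality. Their contribution $P_t(z)$ to $P(z)$ satisfies $P_t(z)\le2tm$ and $\sum_zP_t(z)\ll m^2/t$. Hence $\|P_t\|_{3/2}\ll m^{5/3}t^{-1/3}$, and the triangle inequality gives $\|P\|_{3/2}\ll m^{5/3}$.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

We begin with the estimate responsible for the optimal exponent.

\begin{proposition}\label{p:conj}
Let $L\subset G$ be a finite set with $|L|\le|\F|$ and $i(g)\ge n/T$ for all $g\in L$. Suppose that every pencil contains at most $M$ elements of $L$. Then
\[
|L|\ll nT^8/K_+ +MT^2 .
\]
\end{proposition}
\begin{proof}
Put $m=|L|$. We may assume that $m>4MT^2$. Define heavy and light pencils with respect to $L$. By Lemma \ref{l:heavy}, at most $m/2$ elements of $L$ lie in two or more heavy pencils. Deleting them leaves a set $L'$ of size $m'\ge m/2$. Call a pair $(g_1,g_2)\in L'\times L'$ light if $g_1\ne g_2$ and their pencil is light. For each $g_1\in L'$ there are at most $M$ choices of $g_2$ for which the pair is not light.

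For $h\in L'$ and $y\in B$ let
\[
D(h,y)=\{g\in L':\ g^{-1}y\in A,\ hg^{-1}y\in B\}.
\]
Substituting $x=g^{-1}y$ and using the Cauchy--Schwarz inequality, we obtain
\[
\sigma:=\sum_{h,y}|D(h,y)|=\sum_{x\in A}|\{g\in L':gx\in B\}|^2\ge\frac{(m'n/T)^2}{|A|}=\frac{m'^2|B|}{T^2}.
\]
Therefore the number of tuples $(h,y,g_1,g_2)$ in which $(g_1,g_2)$ is a light pair from $D(h,y)$ is at least
\[
\sum_{h,y}|D(h,y)|^2-M\sigma\ge\sigma\Big(\frac{\sigma}{m'|B|}-M\Big)\ge\frac{\sigma m'}{2T^2}\gg\frac{m^3|B|}{T^4}.
\]
For such a tuple, the map $hg_2^{-1}g_1h^{-1}$ sends $hg_1^{-1}y\in B$ to $hg_2^{-1}y\in B$. So, given $h,g_1,g_2$, there are at most $|B|\varphi_B(hg_2^{-1}g_1h^{-1})$ choices of $y$. Thus
\begin{equation}\label{f:lower}
\frac{m^3}{T^4}\ll\sum_{(g_1,g_2)\ \mathrm{light}}\ \sum_{h\in L}\varphi_B(hg_2^{-1}g_1h^{-1}).
\end{equation}

Put $\nu=\E^+(B)/|B|^2\ge1$, and let $Q(z)$ be the sum of $m_\ell$ over the heavy pencils of direction $z$. Take a light pair whose pencil has direction $z$, and let $r=g_2^{-1}g_1$. We use $\varphi_B\le1$ on the heavy pencils, and the Cauchy--Schwarz inequality with \eqref{f:conj} on the others:
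\[
\sum_{h\in L}\varphi_B(hrh^{-1})=\sum_{\ell\text{ of direction }z}m_\ell\,\varphi_B(r^\ell)\le\nu^{1/2}(m+P(z))^{1/2}+Q(z).
\]
There are at most $P(z)$ light pairs of direction $z$. By \eqref{f:P} and Lemma \ref{l:heavy}, the right--hand side of \eqref{f:lower} is at most
\[
\nu^{1/2}\sum_z\big(m^{1/2}P(z)+P(z)^{3/2}\big)+4m^{3/2}\sum_zQ(z)\ll\nu^{1/2}m^{5/2}.
\]
Hence $m\ll T^8\E^+(B)/|B|^2$. Inversion permutes the pencils, so the same argument for $L^{-1}$ and $B\times A$ gives $m\ll T^8\E^+(A)/|A|^2$. The geometric mean of these bounds is $nT^8/K_+$.
\end{proof}

For small $k$ we need a weighted energy estimate in $G$. For a finite non--empty set $S\subset G$ put
\[
W_{A,S}(r)=\sum_{s\in S:\ sr\in S}\varphi_A(srs^{-1}).
\]
We say that $S$ is {\it admissible for $A$} if $|S|\le|\F|$ and every pencil contains at most $|A|^2$ elements of $S$.

\begin{lemma}\label{l:W}
If $S$ is admissible for $A$, then
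\[
\sum_{r\in G}W_{A,S}(r)^2\ll\frac{\E(A)}{|A|^2}\,|S|^2\log(2|S|).
\]
\end{lemma}
\begin{proof}
Put $m=|S|$ and $\nu=\E(A)/|A|^2\ge1$. The term $r=e$ equals $m^2$. For a pencil $\ell$ of direction $z$ and $r\in H_z\setminus\{e\}$ let
\[
\mu_\ell(r)=|\{s\in S\cap\ell: sr\in S\}|,\qquad W_\ell(r)=\mu_\ell(r)\varphi_A(r^\ell),
\]
and let both functions vanish for all other $r$. Away from $e$ we have $W_{A,S}=\sum_\ell W_\ell$, and only light and heavy pencils contribute. Also $\mu_\ell\le m_\ell$ and $\sum_r\mu_\ell(r)\le m_\ell^2$, so $\|\mu_\ell\|_2^2\le m_\ell^3$.

By the Cauchy--Schwarz inequality, \eqref{f:conj} and Lemma \ref{l:heavy},
\[
\sum_r\Big(\sum_{\ell\ \mathrm{light}}W_\ell(r)\Big)^2\le\nu\sum_{\ell\ \mathrm{light}}\|\mu_\ell\|_2^2\ll\nu m^2\log(2m).
\]
Now let $\ell=sH_z$ be heavy. The map $r\mapsto r^\ell$ is a bijection from $H_z$ onto the pencil $H_{sz}$, where $s\infty=\infty$. We use the inequality $|A|\varphi_A(g)\le(|A\cap gA|-1)_++1$, Lemma \ref{l:pencil} with $B=A$, and the bound $m_\ell\le|A|^2$. They give
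\[
\|W_\ell\|_2\le m_\ell\nu^{1/2}+m_\ell^{3/2}/|A|\le2m_\ell\nu^{1/2}.
\]
By Lemma \ref{l:heavy}, the sum of these norms over the heavy pencils is at most $4m\nu^{1/2}$. The lemma follows from the triangle inequality.
\end{proof}

We shall use this lemma in a dual form. For $s,t\in G$ consider the unit vectors
\[
u_s=|A|^{-1/2}1_{s^{-1}A},\qquad v_t=|B|^{-1/2}1_{t^{-1}B}
\]
in $\ell^2(\F)$. Their scalar products are
\[
\langle u_s,u_{s'}\rangle=\varphi_A(s's^{-1}),\qquad
\langle v_t,v_{t'}\rangle=\varphi_B(t't^{-1}),\qquad
\langle u_s,v_t\rangle=i(ts^{-1})/n .
\]

\begin{corollary}\label{c:F}
Let $S$ be admissible for $A$ and $S'$ be admissible for $B$. For $h\in G$ define a function on $\F^2$ by
\[
F_h(x,y)=\sum_{s\in S,\ t\in S':\ ts^{-1}=h}u_s(x)v_t(y).
\]
Then $\sum_h\|F_h\|_2^2\ll nK^{-1}|S||S'|\log(2|S||S'|)$.
\end{corollary}
\begin{proof}
The equation $ts^{-1}=t's'^{-1}$ holds if and only if $s'=sr$ and $t'=tr$ for some $r\in G$. Expanding the squares, we get $\sum_h\|F_h\|_2^2=\sum_rW_{A,S}(r)W_{B,S'}(r)$. Now apply the Cauchy--Schwarz inequality and Lemma \ref{l:W}.
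\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rich}]
Put $\tau=n/T\ge2$, and call $g$ rich if $i(g)\ge\tau$.

\smallskip
{\it Estimate \eqref{f:rich8}.} If $T^5\ge K_+$, it follows from \eqref{f:rich3}. Otherwise \eqref{f:rich3} and \eqref{f:K} give $N(T)\ll nK_+\le|\F|$, so there is a set $L$ of rich maps with $N(T)\ll|L|\le|\F|$. A rich map has $i(g)-1\ge\tau/2$. Hence, by Lemma \ref{l:pencil}, each pencil contains $O(nT^2/K_++nT^2/K_\times)$ elements of $L$. Proposition \ref{p:conj} now gives \eqref{f:rich8}.

\smallskip
{\it Estimate \eqref{f:rich4}.} Let $L$ be the set of all rich maps, which we may assume to be non--empty. Enumerate $A$ and $B$ in increasing order. Call two distinct elements of $A$ close if their indices differ by at most $8|A|/\tau$. Let $S$ be the set of $s\in G$ such that $s(0),s(1)$ are close elements of $A$. Define $S'$ in the same way from $B$, with the threshold $8|B|/\tau$. Since $|S|\le|A|^2$ and $|S'|\le|B|^2$, the pencil conditions of Corollary \ref{c:F} hold. Moreover,
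\[
|S||S'|\ll|A|^2|B|^2/\tau^2=n^2T^2 .
\]
Consider the bipartite graph $\Gamma=\{(s,t)\in S\times S': ts^{-1}\in L\}$.

A line $h\in L$ contains at least $\tau-1\ge\tau/2$ pairs of consecutive points $(x,y),(x',y')$ of $A\times B$. As $h$ is monotone, the differences of indices along these pairs add up to less than $|A|$ in the first coordinate, and to less than $|B|$ in the second. So for at least $\tau/2-2\tau/8=\tau/4$ pairs, both $x,x'$ and $y,y'$ are close. Each such pair gives an edge $(s,hs)\in\Gamma$, where $s(0)=x$ and $s(1)=x'$. Thus $|\Gamma|\ge|L|\tau/4$.

Let $F=\sum_{h\in L}F_h$, that is, $F(x,y)=\sum_{(s,t)\in\Gamma}u_s(x)v_t(y)$. Then
\[
\|F\|_2^2\ge\sum_{x,y}F(x,y)F(y,x)=\sum_{(s,t),(s',t')\in\Gamma}\langle u_s,v_{t'}\rangle\langle u_{s'},v_t\rangle .
\]
All terms are non--negative, and those with $(s,t'),(s',t)\in\Gamma$ are at least $T^{-2}$. They correspond to the four--cycles of $\Gamma$, degenerate ones included. By two applications of the Cauchy--Schwarz inequality there are at least $|\Gamma|^4/(|S||S'|)^2$ of these. On the other hand, $\|F\|_2^2\le|L|\sum_h\|F_h\|_2^2$. Corollary \ref{c:F} therefore gives
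\[
(|L|n/T)^4\ll|\Gamma|^4\ll T^2|L|\,nK^{-1}(|S||S'|)^3\log n\ll|L|\,n^7T^8K^{-1}\log n .
\]
Hence $|L|^3\ll n^3T^{12}K^{-1}\log n$, which is \eqref{f:rich4}.

\smallskip
{\it Estimate \eqref{f:rich5}.} In view of \eqref{f:rich3} we may assume that $K\ge64$ and $T^4\le K$. As above, there is then a set $L$ of rich maps with $N(T)\ll|L|\le p$, and clearly $|L|\le n^4$. Each rich line of a pencil contains a point of $A\times A$ which lies on no other line of that pencil. So $L$ is admissible for $A$.

Take $S=S'=L$ and let $R(h)=|\{(s,t)\in L\times L: ts^{-1}=h\}|$. Here $v_s=u_s$, and $\langle u_s,u_e\rangle\ge1/T$ for $s\in L$. Pairing $F_h$ with the unit vector $u_e(x)u_e(y)$ gives $\|F_h\|_2\ge R(h)/T^2$. By Corollary \ref{c:F},
\begin{equation}\label{f:R}
\sum_hR(h)^2\ll T^4nK^{-1}|L|^2\log n .
\end{equation}
We bound this sum from below as in \cite{RS}. One has
\[
\sum_hR(h)\varphi_A(h)=\Big\|\sum_{s\in L}u_s\Big\|_2^2\ge\frac{|L|^2}{T^2},
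\]
and the terms with $\varphi_A(h)<1/(2T^2)$ contribute at most $|L|^2/(2T^2)$. Our assumptions and \eqref{f:K} imply $2T^2\le K/4\le n/\tau_0$. So \eqref{f:rich3} and a dyadic summation show that the sum of $\varphi_A(h)^2$ over the remaining $h$ is $O(nT^2)$. By the Cauchy--Schwarz inequality, $\sum_hR(h)^2\gg|L|^4/(nT^6)$. Together with \eqref{f:R}, this gives $|L|^2\ll n^2T^{10}K^{-1}\log n$, which is \eqref{f:rich5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $T$ run over the $O(\log n)$ numbers $n/(2^j\tau_0)$, $j\ge0$, which are at least $1$. Then
\[
\Sigma_k:=\sum_{g:\ i(g)\ge\tau_0}i(g)^k\ll_k n^k\sum_TT^{-k}N(T).
\]
We first check that $\Sigma_k$ is bounded by the stated error terms.

By \eqref{f:rich8} we have $N(T)\ll nT^8/K$. This gives $\Sigma_8\ll n^9K^{-1}\log n$, and $\Sigma_k\ll_k n^{k+1}/K$ for $k\ge9$. For $4\le k\le7$ the same bound shows that the terms with $T\le K^{1/6}$ contribute $O(n^{k+1}K^{-(k-2)/6})$. For $T>K^{1/6}$ we have
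\[
T^{-k}N(T)\ll nK^{-(k-2)/6}\log^{1/2}n ,
\]
by \eqref{f:rich4} if $\F=\R$ and $k\ge4$, and by \eqref{f:rich5} if $\F=\F_p$ and $k\ge5$. For $k=4$ in $\F_p$ we use \eqref{f:rich5} when $T\le K^{1/4}$ and \eqref{f:rich3} otherwise, getting $\Sigma_4\ll n^5K^{-1/4}\log^{1/2}n$. Finally, using \eqref{f:rich8} when $T\le K_+^{1/5}$ and \eqref{f:rich3} otherwise, we get $\Sigma_4\ll n^5K_+^{-1/5}+n^5K_\times^{-1}\log n$.

If $\F=\R$, then $\tau_0=2$, and \eqref{f:main_R}, \eqref{f:main_sep} follow from \eqref{f:Ck}.

Let $\F=\F_p$ and $\beta=n^2/p\le n$. By \eqref{f:K} we have $n^{k+1}/K\ge\max\{n^4,n^{k+2}/p\}$. In view of \eqref{f:Ck}, it remains to show that
\begin{equation}\label{f:final}
\sum_g\big(i(g)^k-i(g)\big)=p^2\beta^k+O_k\big(\Sigma_k+n^4+n^{k+2}/p\big).
\end{equation}
If $\beta\le1$, then $p^2\beta^k\le n^4$ and $\tau_0\le4$. At most $n^4$ maps have $i(g)\ge2$, so \eqref{f:final} holds.

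Suppose that $\beta>1$, so that $\tau_0=4\beta$. Counting points and pairs of points, we find $\sum_gi(g)=(p-1)n^2\le n^4$ and $\sum_gi(g)(i(g)-1)=n^2(n-1)^2$. Hence
\[
\sum_g(i(g)-\beta)=0,\qquad\sum_g(i(g)-\beta)^2=\frac{n^2(p-n)^2}{p}\le pn^2 .
\]
For all $x\ge0$ one has
\[
x^k=\beta^k+k\beta^{k-1}(x-\beta)+O_k\big(\beta^{k-2}(x-\beta)^2+x^k1_{x\ge4\beta}\big).
\]
Summation over $g$ gives $\sum_gi(g)^k=p(p-1)\beta^k+O_k(pn^2\beta^{k-2}+\Sigma_k)$. Since $p\beta^k\le pn^2\beta^{k-2}\le n^{k+2}/p$, we obtain \eqref{f:final}.
\end{proof}

{\bf Examples.} Let $X$ be a set of $m$ integers, with $m$ even, and let $z_1,\dots,z_J$ be algebraically independent real numbers. Put $A=\bigcup_j(X+z_j)$, and suppose that $n=Jm$ is large. Then
\[
\E^+(A)=(2J^2-J)\E^+(X),\qquad\Em(A)\ll n^2+m^3 .
\]
To see the second bound, fix $s\in\R$. Some $J-1$ of the $z_j$ remain algebraically independent over $\mathbb Q(s)$. By unique factorization, the union of the corresponding blocks of $A-s$ has only trivial multiplicative quadruples. The last block has multiplicative energy at most $m^3$, and $(\E^\times)^{1/4}$ is subadditive under unions.

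1) Take $X=\{1,\dots,m\}$. Then $K\asymp J$, which can have any order of magnitude between $1$ and $n$. Each line $y=x+t$, $1\le t\le m/2$, contains at least $n/2$ points of $A\times A$. By \eqref{f:Ck},
\[
\Cf_k(A)-2n^{k+1}\gg_k mn^k\asymp n^{k+1}/K .
\]

2) Take $X=\{2,4,\dots,2^m\}$ with $m\ge J^2$. Then $K_+\asymp n$ and $K\asymp K_\times\asymp J^3$. The $J^2m/2$ lines $y=z_j+2^t(x-z_{j'})$, $1\le t\le m/2$, contain at least $m/2$ points each. So $\Cf_4(A)-2n^5\gg J^2m^5\asymp n^5/K_\times$. For $m\ge J^{14}$ this matches \eqref{f:main_sep} up to the logarithm. The same lines carry $\gg n^4K^{-2/3}$ triples, so the exponent $1$ is impossible for $k=3$.

The equation $(a_1-s)(a_2-s)=(a_3-s)(a_4-s)$ is linear in $s$. Hence the energy bounds above depend only on the non--vanishing of finitely many integer polynomials at $(z_1,\dots,z_J)$, and both examples exist in $\F_p$ for all sufficiently large $p$.

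\section{Some applications}

Estimate \eqref{f:rich8} with $T=1/\alpha$ is an inverse theorem for rich lines.

\begin{corollary}
Let $A\subseteq\F$, $|A|=n$ and $\alpha n\ge\tau_0$. Suppose that $N$ lines, neither horizontal nor vertical, contain at least $\alpha n$ points of $A\times A$ each. Then
\[
\E^+(A)\gg\alpha^8Nn^2\qquad\text{or}\qquad\Em(A)\gg\alpha^4Nn^2 .
\]
\end{corollary}

For real sets, \cite[Theorem 2.3]{PRRW} gives $\E^+(A)\gg\alpha^{14}N^3$ or $\Em(A)\gg\alpha^8N^2n$. Since $N\ll\alpha^{-3}n$, the corollary implies this alternative. By the first example, the linear dependence on $N$ cannot be improved.

We also get an incidence bound which is useful for very small sets of lines.

\begin{corollary}
Let $A,B\subseteq\F$, and let $L\subset G$ be finite. The number of incidences between $A\times B$ and $L$ is at most
\[
\tau_0|L|+O\Big(n|L|^{7/8}(n/K_+)^{1/8}+n|L|^{3/4}(n/K_\times)^{1/4}\Big).
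\]
\end{corollary}
\begin{proof}
Order $L$ so that $i(g_1)\ge i(g_2)\ge\dots$. If $i(g_j)\ge\tau_0$, then $j\le N(n/i(g_j))$, and \eqref{f:rich8} gives
\[
i(g_j)\ll n\Big(\frac{n}{jK_+}\Big)^{1/8}+n\Big(\frac{n}{jK_\times}\Big)^{1/4}.
\]
It remains to sum over $j\le|L|$.
\end{proof}

In particular, if $\tau_0=o(n)$, then $A\times A$ and $L$ have $o(n|L|)$ incidences as soon as $|L|n^2/\E(A)\to\infty$. The first example shows that this threshold is sharp.

\end{document}
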